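# Growth tightness of linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the exponential growth rate of a finitely generated linear group changes on passing to a quotient. We show that such a group, over an arbitrary field, is growth tight with respect to some finite generating set if and only if its FC-centre is finite. More generally, every finite generating set can be enlarged so that the quotient by a normal subgroup has the same growth rate precisely when that subgroup lies in the FC-hypercentre. One of the ingredients, a result on abelian normal subgroups, also shows that non-abelian free metabelian groups are growth tight with respect to every finite generating set.

## 1. Introduction

The exponential growth rate $\omega(G,S)$ of a group $G$ with a finite generating set $S$ cannot increase on passing to a quotient. Following Grigorchuk and de la Harpe [8], we say that $G$ is *growth tight* with respect to $S$ if $\omega(G/N,S)<\omega(G,S)$ for every infinite normal subgroup $N$. This is known to hold, for every $S$, for non-elementary free products [11] and non-elementary hyperbolic groups [3]. Ding and Yang [7] have recently extended it to all finitely generated acylindrically hyperbolic groups. See [2, 14] for actions with contracting elements.

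In the absence of negative curvature the property may depend on $S$, and the first problem is whether a suitable $S$ exists at all. Grigorchuk and de la Harpe observed that $F_2\times F_2$ is not growth tight with respect to its standard generators, and asked whether it is growth tight with respect to some other generating set. Cashen and Tao [5] showed that it is. Their result covers direct products of non-elementary groups whose Cayley graphs have strongly contracting elements. In the opposite direction, Arzhantseva, Cashen and Tao [2, §0.1] asked for a condition that rules out growth tightness.

Here we solve the existence problem for all linear groups. Recall that the *FC-centre* $FC(G)$ consists of the elements of $G$ with finite conjugacy class.

**Theorem 1.1** (see Theorem 2.3). *A finitely generated linear group $G$, over any field, is growth tight with respect to some finite generating set if and only if $FC(G)$ is finite.*

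No assumption is made on the Zariski closure of $G$. For instance, the Theorem gives growth tight generating sets for $SL_3(\mathbb Z)\times SL_3(\mathbb Z)$, for $\mathbb Z^3\rtimes SL_3(\mathbb Z)$, for $BS(1,2)\times F_2$, and for every polycyclic group with finite FC-centre. For certain soluble groups, every generating set works.

**Theorem 1.2** (see Theorem 2.5). *Let $K$ be a field, and let $G$ be a finitely generated group of transformations of $K^d$ of the form $x\mapsto\lambda x+v$. If $G$ has exponential growth, then it is growth tight with respect to every finite generating set.*

This applies to $\mathbb Z\wr\mathbb Z^m$ and to $(\mathbb Z/p\mathbb Z)\wr\mathbb Z^m$, where $p$ is prime and $m\ge1$. By the Magnus embedding, it also applies to free metabelian groups of finite rank at least $2$.

We obtain strict inequalities by inserting $k$ elements of $N$ into a word of length $n$, where $k/n$ is small. The length increases linearly in $k$, and we show that this cost is outweighed by the number of choices. Such a count was used by Valiunas [13, §4] for ascending HNN-extensions of $\mathbb Z^m$, and insertions of WPD elements play a similar role in [7]. The work here lies in showing that enough of the choices give distinct elements, for all $N$ and a single $S$.

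In Section 2 we state the main results, Theorems 2.3 and 2.5, and deduce Theorems 1.1 and 1.2. We prove Theorem 2.5 in Section 3, and a non-abelian counterpart in Section 4. In Section 5 we sort the normal subgroups of a linear group into finitely many types. We prove Theorem 2.3 in Section 6.

## 2. Main definitions and results

All generating sets are finite. We take them to be symmetric and to contain the identity, which does not affect word metrics. The ball of radius $n$ is then the product set $S^n$. By Fekete's Lemma,
$$\omega(G,S)=\lim_{n\to\infty}|S^n|^{1/n}=\inf_{n\ge1}|S^n|^{1/n}.\tag{2.1}$$
We write $\omega(G/N,S)$ for the growth rate of $G/N$ with respect to the image of $S$.

Linear algebraic groups are identified with their points over an algebraically closed field $\Omega$. We use their basic theory as in [4].

**Definition 2.1.** The *upper FC-series* of $G$ is given by $Z_0=\{1\}$ and $Z_{i+1}/Z_i=FC(G/Z_i)$. If it stabilises, its last term $Z_\infty(G)$ is the *FC-hypercentre* of $G$.

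The next Lemma is standard. The argument for (i) is used, for instance, in [15].

**Lemma 2.2.** *Let $S$ be a generating set of a group $G$.*

(i) *If $Z\le FC(G)$ is normal in $G$, then $\omega(G/Z,S)=\omega(G,S)$.*

(ii) *If $FC(G)$ is finite, then $Z_\infty(G)=FC(G)$.*

(iii) *If $G$ is linear, then its upper FC-series stabilises, and $G/Z_\infty(G)$ is a linear group with trivial FC-centre.*

*Proof.* (i) Fix $\ell$, and let $T\subseteq S^\ell$ contain one element from each coset of $Z$ that meets $S^\ell$. Let $F$ be the finite set of all conjugates of elements of $Z\cap S^{2\ell}$. Then $S^\ell\subseteq FT$, and so $S^{m\ell}\subseteq F^mT^m$. The centre of $\langle F\rangle$ has finite index, so $|F^m|$ is bounded by a polynomial in $m$. Hence $\omega(G,S)\le|T|^{1/\ell}$. Now let $\ell\to\infty$.

(ii) An element with finitely many conjugates modulo a finite normal subgroup has finitely many conjugates.

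(iii) Let $\mathbf G$ be the Zariski closure of $G$, and let $\mathbf C$ be the centraliser of $\mathbf G^\circ$ in $\mathbf G$. The closure of any finite-index subgroup of $G$ contains $\mathbf G^\circ$, so $FC(G)=G\cap\mathbf C$. Thus $G/FC(G)$ embeds in the linear algebraic group $\mathbf G/\mathbf C$, whose dimension is smaller than that of $\mathbf G$ if $FC(G)$ is infinite. The claim follows from (ii) by induction on $\dim\mathbf G$. ∎

Our first main result says that, for linear groups, Lemma 2.2 accounts for every unavoidable equality of growth rates.

**Theorem 2.3.** *Let $G$ be a finitely generated linear group. Every generating set $S_0$ of $G$ is contained in a generating set $S$ such that, for all $N\trianglelefteq G$,*
$$\omega(G/N,S)=\omega(G,S)\quad\Longleftrightarrow\quad N\le Z_\infty(G).$$

We prove Theorem 2.3 in Section 6. Together with Lemma 2.2(ii), it gives the 'if' part of Theorem 1.1. The 'only if' part is Lemma 2.2(i).

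**Remark 2.4.** Linearity cannot be omitted. Let $N$ be the first Grigorchuk group and let $G=F_2\times N$. Then $FC(G)$ is trivial. However, $S^n$ is contained in the product of its two projections and $N$ has subexponential growth, so $\omega(G/N,S)=\omega(G,S)$ for every $S$.

Our second main result holds for arbitrary groups and generating sets. We regard an abelian normal subgroup of $G$ as a $\mathbb ZG$-module under conjugation. For a subset $X$ of a $\mathbb ZG$-module, we write $\operatorname{Ann}(X)$ for its annihilator in $\mathbb ZG$.

**Theorem 2.5.** *Let $V$ and $N$ be abelian normal subgroups of a group $G$ with generating set $S$. Suppose that $\operatorname{Ann}(E)\subseteq\operatorname{Ann}(V)$ for some finite non-empty $E\subseteq N$. If $\omega(G/V,S)<\omega(G,S)$, then $\omega(G/N,S)<\omega(G,S)$.*

We prove Theorem 2.5 in Section 3.

*Proof of Theorem 1.2.* Let $V$ be the group of translations in $G$. As $G/V$ is abelian, we have $\omega(G/V,S)=1<\omega(G,S)$, and in particular $V\neq\{1\}$. An element outside $V$ commutes with no non-trivial translation, so every non-trivial $N\trianglelefteq G$ contains a non-trivial translation $e$. Both $\operatorname{Ann}(e)$ and $\operatorname{Ann}(V)$ equal the kernel of the ring homomorphism $\mathbb ZG\to K$ sending a transformation to its multiplier $\lambda$. Now apply Theorem 2.5 to $V$ and $N\cap V$. ∎

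## 3. Insertions and abelian normal subgroups

In this section and the next, we fix a group $G$ with a generating set $S$ and write $\omega=\omega(G,S)$. A *word* of length $n$ is a sequence $w=(s_1,\dots,s_n)$ in $S$. Its *prefixes* are the elements $u_i=s_1\cdots s_i$ for $0\le i\le n$, and it *represents* $u_n$.

We say that a property holds for *typical* words if there exists $\omega'\in(0,\omega)$ such that, for all large $n$, the words of length $n$ without the property represent at most $(\omega')^n$ elements of $G$.

Given $E\subseteq G$, let $I_k(w,E)$ be the set of all products
$$(u_{i_1}e_1u_{i_1}^{-1})\cdots(u_{i_k}e_ku_{i_k}^{-1}),\qquad 0\le i_1<\dots<i_k\le n,\quad e_1,\dots,e_k\in E.$$
Thus $I_k(w,E)u_n$ consists of the elements obtained by inserting $k$ elements of $E$ into $w$ at distinct places.

**Lemma 3.1.** *Let $N\trianglelefteq G$ and let $E\subseteq N$ be finite. Suppose that for every positive integer $L$ there exists $\varepsilon>0$ such that typical words $w$ satisfy $|I_k(w,E)|\ge L^k$, where $n$ is the length of $w$ and $k=\lfloor\varepsilon n\rfloor$. Then $\omega(G/N,S)<\omega$.*

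*Proof.* Choose $c$ with $E\subseteq S^c$, and take $L\ge2\omega^c$. Suppose for contradiction that $\omega(G/N,S)=\omega$. By (2.1), the ball $S^n$ meets at least $\omega^n$ cosets of $N$. For each of these, choose a word of length $n$ representing one of its elements.

For large $n$, at least $\omega^n/2$ of the chosen words satisfy $|I_k(w,E)|\ge L^k$. The corresponding sets $I_k(w,E)u_n$ lie in distinct cosets of $N$ and are contained in $S^{n+ck}$. Therefore
$$|S^{n+ck}|\ge\tfrac12\omega^nL^k\ge2^{k-1}\omega^{n+ck}.$$
Taking roots and letting $n\to\infty$ gives $\omega\ge2^{\varepsilon/(1+c\varepsilon)}\omega$, a contradiction. ∎

A finite sequence in an abelian group is *dissociated* if distinct sets of indices give distinct sums. The proof of the following Lemma uses least representatives, as in the work of Nathanson and Ruzsa [9] on sumsets.

**Lemma 3.2.** *For every $\xi>1$ there exists $\delta>0$ with the following property. If $m\le n$ and a sequence $a_1,\dots,a_m$ in an abelian group has more than $\xi^n$ distinct subset sums, then it has a dissociated subsequence of length at least $\delta n$.*

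*Proof.* Order $\mathbb Z_{\ge0}^m$ first by the sum of the coordinates and then lexicographically. This is a translation-invariant well-order. Call a vector $\mathbf c$ *reduced* if it is the least one giving its value of $\sum_jc_ja_j$.

If $\mathbf c$ is reduced and $0\le\mathbf c'\le\mathbf c$ coordinatewise, then $\mathbf c'$ is reduced. Indeed, if $\mathbf c''$ preceded $\mathbf c'$ and had the same value, then $\mathbf c-\mathbf c'+\mathbf c''$ would precede $\mathbf c$ and have the same value as $\mathbf c$.

By assumption, there are more than $\xi^n$ reduced vectors with coordinate sum at most $m$. The number of vectors with coordinate sum at most $m$ and support of size $j$ is $\binom mj^2$. By the usual entropy estimate for binomial coefficients, we may choose $\delta>0$ so that $\sum_{j\le\delta n}\binom nj^2\le\xi^n$ for all $n$. Then some reduced vector has support $J$ of size greater than $\delta n$. The indicator vectors of the subsets of $J$ are all reduced, so $(a_j)_{j\in J}$ is dissociated. ∎

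*Proof of Theorem 2.5.* We first show that the prefixes of a typical word have exponentially many subset sums modulo $\operatorname{Ann}(V)$.

Fix $\omega_1$ with $\omega(G/V,S)<\omega_1<\omega$, and choose $\ell$ so that $S^\ell$ meets at most $\omega_1^\ell$ cosets of $V$. Let $T\subseteq S^\ell$ be a set of representatives for these cosets and let $F=V\cap S^{2\ell}$, so that $S^\ell\subseteq FT$. Choose $\xi>1$ with $\omega_1\xi^{|F|}<\omega$.

Let $w$ have length $n$ and put $m=\lfloor n/\ell\rfloor$. Cutting $w$ into blocks of length $\ell$ gives
$$u_n=f_1t_1\cdots f_mt_m\,r=\Big(\sum_{j=1}^m p_j\cdot f_j\Big)\,t_1\cdots t_m\,r,$$
where $f_j\in F$, $t_j\in T$, $r\in S^\ell$ and $p_j=t_1\cdots t_{j-1}$, and the sum is taken in the module $V$.

Let $\chi(w)$ be the number of subset sums of $p_1,\dots,p_m$ in $\mathbb ZG/\operatorname{Ann}(V)$. It depends only on $(t_1,\dots,t_m)$. When this tuple is fixed, the expression
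$$\sum_{j=1}^m p_j\cdot f_j=\sum_{f\in F}\Big(\sum_{j\,:\,f_j=f}p_j\Big)\cdot f$$
takes at most $\chi(w)^{|F|}$ values. Hence the words of length $n$ with $\chi(w)\le\xi^n$ represent at most $|S^\ell|\,(\omega_1\xi^{|F|})^n$ elements. Thus typical words satisfy $\chi(w)>\xi^n$.

Now $p_j$ and $u_{(j-1)\ell}$ lie in the same coset of $V$, so they are congruent modulo $\operatorname{Ann}(V)$. By Lemma 3.2, a typical word has a set $J$ of at least $\delta n$ indices such that $(u_i)_{i\in J}$ is dissociated modulo $\operatorname{Ann}(V)$. As $\operatorname{Ann}(E)\subseteq\operatorname{Ann}(V)$, the map
$$I\longmapsto\Big(\sum_{i\in I}u_i\cdot e\Big)_{e\in E}$$
is injective on the subsets of $J$. If $|I|=k$, then every coordinate of the image lies in $I_k(w,E)$. For $k=\lfloor\varepsilon n\rfloor$ with $\varepsilon\le\delta$, it follows that
$$|I_k(w,E)|^{|E|}\ge\binom{|J|}{k}\ge(\delta/\varepsilon)^k.$$
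Hence Lemma 3.1 applies, with $\varepsilon=\delta L^{-|E|}$. ∎

## 4. Normal subgroups with irreducible image

In this section we verify the hypothesis of Lemma 3.1 when $N$ acts irreducibly in a representation in which typical words are expanding. We use two facts about a finitely generated field $K$, due to Tits [12, Lemmas 2.3 and 4.1].

* **(T1)** For each $d$, only finitely many roots of unity have degree at most $d$ over $K$.
* **(T2)** If $\lambda\in K^\times$ is not a root of unity, then $K$ embeds in a local field in which $|\lambda|\neq1$.

A family of $d\times d$ matrices is *in general position* if any $d^2$ or fewer of its members are linearly independent.

**Lemma 4.1.** *Let $\Delta$ be a Zariski dense subgroup of a connected linear algebraic group $\mathbf H$, and let $\mathcal R$ be a finite set of rational matrix representations of $\mathbf H$.*

(i) *Suppose that every $\sigma\in\mathcal R$ is irreducible. Then for any $q$ there exist $x_1,\dots,x_q\in\Delta$ whose images under each $\sigma\in\mathcal R$ are in general position.*

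(ii) *Suppose that no $\sigma(\mathbf H)$ is unipotent, and that each $\sigma(\Delta)$ has entries in a finitely generated field. Then there exists $g\in\Delta$ such that each $\sigma(g)$ has an eigenvalue that is not a root of unity.*

*Proof.* As $\mathbf H$ is an irreducible variety, $\Delta$ is not covered by finitely many proper closed subsets of $\mathbf H$.

(i) By Burnside's Theorem, $\sigma(\mathbf H)$ spans the full matrix algebra, so the preimage of a proper subspace is a proper closed subset. We may therefore choose the $x_j$ one at a time, avoiding every proper subspace spanned by images of earlier elements.

(ii) By (T1), there exists $e\ge1$ such that $\zeta^e=1$ for every root of unity $\zeta$ that is an eigenvalue of some $\sigma(g)$ with $g\in\Delta$. For each $\sigma$, the set of $h\in\mathbf H$ for which all eigenvalues of $\sigma(h)$ are $e$-th roots of unity is closed. If it were all of $\mathbf H$, the characteristic polynomial of $\sigma(h)$ would take finitely many values. It would then be constant by connectedness, and $\sigma(\mathbf H)$ would be unipotent. So these sets are proper, and we take $g$ outside their union. ∎

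Let $K$ be a subfield of $\Omega$, and let $\mathcal P$ be a finite non-empty set of embeddings $\nu\colon K\to K_\nu$ into local fields. We write $\|\cdot\|_\nu$ for the supremum norm on $K_\nu^d$, and for the induced operator norms of matrices and linear functionals. For a vector or a matrix $x$ over $K$, put
$$H(x)=\prod_{\nu\in\mathcal P}\|x\|_\nu .$$

**Lemma 4.2.** *Let $x_1,\dots,x_q\in GL_d(K)$ be in general position. There exists $\eta>0$ such that, for every $\nu\in\mathcal P$, every non-zero $v\in K_\nu^d$ and every non-zero functional $f$ on $K_\nu^d$, the inequality*
$$|f(x_jv)|_\nu\ge\eta\,\|f\|_\nu\|x_jv\|_\nu$$
*fails for fewer than $d^2$ values of $j$.*

*Proof.* Let $J$ be a set of $d^2$ indices. The matrices $x_j$ with $j\in J$ span the matrix algebra, so
$$\max_{j\in J}\frac{|f(x_jv)|_\nu}{\|f\|_\nu\|x_jv\|_\nu}$$
is a positive continuous function on a product of two compact projective spaces. Take $\eta$ to be a positive lower bound for these finitely many functions. ∎

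Now let $G_0\trianglelefteq G$ have finite index, and let $\mathcal T$ be a transversal for $G_0$ containing $1$. We write the prefixes of a word as
$$u_i=g_ir_i,\qquad g_i\in G_0,\quad r_i\in\mathcal T.\tag{4.1}$$

**Proposition 4.3.** *Let $\rho\colon G_0\to SL_d(K)$ be a representation with $d\ge2$, and let $N\trianglelefteq G$. Suppose that the Zariski closure of $\rho(N\cap G_0)$ is connected and acts irreducibly on $\Omega^d$. Suppose also that, for some $c>0$ and some non-zero $v_0\in K^d$, typical words of length $n$ satisfy*
$$H(\rho(g_n)^{-1}v_0)\ge e^{cn}H(v_0).\tag{4.2}$$
*Then $\omega(G/N,S)<\omega$.*

*Proof.* We omit $\rho$ from the notation. By Lemma 4.1(i), there is a set $E\subseteq N\cap G_0$ of $2|\mathcal P|d^2$ elements in general position. Let $\eta$ be given by Lemma 4.2, and put $R=(2/\eta)^{|\mathcal P|}$. We first prove the following statement, by a disjointness argument in the style of Powers [10].

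*Claim. For every positive integer $L$ there exists $L'$ with the following property. If $h_1,\dots,h_{L'}\in G_0$ satisfy $H(h_j^{-1}h_i)>R$ for all $i\neq j$, then the set $A=\bigcup_ih_iEh_i^{-1}$ satisfies $|AX|\ge L|X|$ for every finite $X\subseteq G_0$.*

For $i\ne j$ and $\nu\in\mathcal P$, rescaling a row of $h_j^{-1}h_i$ of largest norm gives a functional $f_{ij\nu}$ of norm $1$ such that
$$\|h_j^{-1}h_iv\|_\nu\ge\|h_j^{-1}h_i\|_\nu\,|f_{ij\nu}(v)|_\nu\quad\text{for all }v.$$
For each $\nu$, partition the compact unit sphere of the dual of $K_\nu^d$ into finitely many cells of diameter at most $\eta/2$. Colour a pair $i<j$ by the list of cells containing $f_{ij\nu}$ and $f_{ji\nu}$, for $\nu\in\mathcal P$. By Ramsey's Theorem, if $L'$ is large enough then there is a monochromatic set $I$ of $L|E|$ indices. Hence for each $\nu$ there are two functionals of norm $1$ such that every $f_{ij\nu}$ with $i,j\in I$ is within $\eta/2$ of one of them.

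Let $v\in K^d$ be non-zero. By Lemma 4.2 and the size of $E$, some $e\in E$ satisfies $|f(ev)|_\nu\ge\eta\|ev\|_\nu$ for all these $2|\mathcal P|$ functionals $f$. For distinct $i,j\in I$ we then have $|f_{ij\nu}(ev)|_\nu\ge\frac\eta2\|ev\|_\nu$, and so
$$H(h_j^{-1}h_iev)\ge R^{-1}H(h_j^{-1}h_i)\,H(ev)>H(ev).\tag{4.3}$$

The sets
$$\mathcal U_i=\{y\in G_0\mid H(h_i^{-1}yv_0)<H(h_j^{-1}yv_0)\text{ for all }j\in I\setminus\{i\}\},\qquad i\in I,$$
are pairwise disjoint. Given $i\in I$ and $x\in X$, apply (4.3) to $v=h_i^{-1}xv_0$. This shows that $h_ieh_i^{-1}x\in\mathcal U_i$ for some $e\in E$. Therefore $|AX\cap\mathcal U_i|\ge|X|/|E|$, and summing over $i\in I$ proves the Claim.

Since determinants are equal to $1$, Cramer's rule bounds $H(g)$ by a constant multiple of $H(g^{-1})^{d-1}$. So there exists $b>0$ such that $H(g)\ge e^b$ implies both $H(g)>R$ and $H(g^{-1})>R$.

Let $w$ be a word satisfying (4.2), and put $b_i=\log H(g_i^{-1}v_0)$. The elements $g_{i-1}^{-1}g_i$ lie in the finite set $\mathcal TS\mathcal T^{-1}$, so $|b_i-b_{i-1}|\le b'$ for a constant $b'$. Starting from $0$, repeatedly select the first later index at which $b_i$ exceeds its value at the last selected index by at least $b$. As $b_n-b_0\ge cn$, at least $cn/(b+b')$ indices are selected. If $i<j$ are selected, then $H(g_j^{-1}g_i)\ge e^{b_j-b_i}\ge e^b$. Hence $H(g_j^{-1}g_i)>R$ for any two distinct selected indices, in either order.

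At least $\delta n$ of the selected indices share the same value $r$ of $r_i$, where $\delta=c/(|\mathcal T|(b+b'))$. Given $L$, put $\varepsilon=\delta/L'$ and $k=\lfloor\varepsilon n\rfloor$. From these indices form $k$ successive blocks of size $L'$, and let $A_l$ be the union of the sets $g_iEg_i^{-1}$ over the $l$-th block. Applying the Claim $k$ times gives $|A_1\cdots A_k|\ge L^k$.

Finally, $g_ieg_i^{-1}=u_i(r^{-1}er)u_i^{-1}$ for each of these indices. Thus $A_1\cdots A_k\subseteq I_k(w,E')$, where $E'=\bigcup_{r\in\mathcal T}r^{-1}Er$ is a finite subset of $N$ that does not depend on $L$. The result follows from Lemma 3.1. ∎

## 5. Normal subgroups of linear groups

In this section, $G\le GL_d(\Omega)$ is a non-trivial finitely generated group with trivial FC-centre. Let $\mathbf G$ be its Zariski closure, let $G_0=G\cap\mathbf G^\circ$, and let $\mathbf U$ be the unipotent radical of $\mathbf G^\circ$. Note that no non-trivial element of $G$ centralises $G_0$.

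We begin with the normal subgroups that meet $\mathbf U$ non-trivially.

**Lemma 5.1.** *There exist $p\ge0$ and non-trivial abelian normal subgroups $V_1,\dots,V_p$ of $G$, contained in $\mathbf U$, with the following properties.*

(i) *They generate their direct product, which we denote by $V$.*

(ii) *Each $V_i$ embeds as a $\mathbb ZG$-module in a finite-dimensional rational $\mathbf G$-module $W_i$, which it spans. The image of $\mathbf G^\circ$ in $GL(W_i)$ is not unipotent.*

(iii) *If $N\trianglelefteq G$ and $N\cap\mathbf U\neq\{1\}$, then $N$ contains an abelian normal subgroup $A$ of $G$ such that $\operatorname{Ann}(E)=\operatorname{Ann}(V_i)$ for some $i$ and some finite non-empty $E\subseteq A$.*

*Proof.* Fix a composition series of the $\mathbf G$-module $\Omega^d$. Let $\mathfrak n_j$ be the space of endomorphisms that move each term at least $j$ steps down the series. A normal unipotent subgroup acts trivially on every irreducible module, so $\mathbf U\subseteq1+\mathfrak n_1$. For $j\ge1$, the map $1+x\mapsto x$ induces a $\mathbf G$-equivariant homomorphism $1+\mathfrak n_j\to\mathfrak n_j/\mathfrak n_{j+1}$ with kernel $1+\mathfrak n_{j+1}$. Put $W=\bigoplus_{j\ge1}\mathfrak n_j/\mathfrak n_{j+1}$.

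Let $A\le\mathbf U$ be a non-trivial abelian normal subgroup of $G$, equipped with a module embedding in $W$, and let $W_A$ be the span of its image. Call $A$ *prime* if every non-zero submodule of $A$ also spans $W_A$. In that case $A$ has the same annihilator as $W_A$. So does each non-zero submodule of $A$, and so does any basis $E\subseteq A$ of $W_A$.

Every $N$ as in (iii) contains a prime subgroup. Indeed, take $j$ maximal such that $N\cap\mathbf U\cap(1+\mathfrak n_j)\neq\{1\}$. This intersection embeds in $W$, and a non-zero submodule whose span has least dimension is prime.

We claim that prime subgroups have only finitely many distinct annihilators. Let $A$ be prime, and let $P_1,\dots,P_s$ be the annihilators in $\mathbb ZG$ of the composition factors of the $\mathbf G$-module $W_A$, listed from bottom to top. These are two-sided ideals containing $\operatorname{Ann}(A)$, and $P_1\cdots P_sA=0$. Take $j$ maximal with $P_j\cdots P_sA=0$. Then $P_j$ annihilates the non-zero submodule $P_{j+1}\cdots P_sA$, and so $P_j=\operatorname{Ann}(A)$. Thus $\operatorname{Ann}(A)$ is the annihilator of a composition factor of $W$, which proves the claim.

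Choose one prime subgroup $V_i$ for each annihilator that occurs, and put $W_i=W_{V_i}$. Then (iii) holds.

For (i), suppose that $V_1,\dots,V_{i-1}$ generate their direct product and that $V_i$ meets this product non-trivially. Passing successively to the kernels of the coordinate projections, we find a non-zero submodule of $V_i$ that embeds in some $V_j$ with $j<i$. Then $\operatorname{Ann}(V_i)=\operatorname{Ann}(V_j)$, a contradiction.

For (ii), suppose that $\mathbf G^\circ$ acts unipotently on $W_i$. By Kolchin's Theorem, a power of the augmentation ideal of $\mathbb ZG_0$ annihilates $V_i$. Then $G_0$ centralises a non-trivial element of $V_i$, a contradiction. ∎

As $\mathbf G^\circ/\mathbf U$ is reductive, there are finitely many surjective morphisms $\pi_a\colon\mathbf G^\circ\to\mathbf S_a$, onto connected simple algebraic groups with trivial centre, whose kernels intersect in the preimage of the centre of $\mathbf G^\circ/\mathbf U$.

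Let $\mathbf M$ be the identity component of the Zariski closure of the centraliser $C_{G_0}(V)$, and let $M=C_{G_0}(V)\cap\mathbf M$. Then $M$ is normal in $G$ and dense in $\mathbf M$. Put
$$\mathcal A=\{a\mid\pi_a(\mathbf M)=\mathbf S_a\}.$$

**Lemma 5.2.** *If $N\trianglelefteq G$ is non-trivial and $N\cap\mathbf U=\{1\}$, then $\pi_a(N\cap G_0)$ is Zariski dense in $\mathbf S_a$ for some $a\in\mathcal A$.*

*Proof.* Since $FC(G)$ is trivial, $N$ is infinite, and so $N_0=N\cap G_0$ is non-trivial. If $\pi_a(N_0)$ were trivial for all $a$, we would have $[N_0,G_0]\le N\cap\mathbf U=\{1\}$, which is impossible. So for some $a$ the closure of $\pi_a(N_0)$ is a non-trivial normal subgroup of $\mathbf S_a$, and hence equals $\mathbf S_a$.

As $N\cap V=\{1\}$, we have $N_0\le C_{G_0}(V)$. Thus the closure of $C_{G_0}(V)$ maps onto the connected group $\mathbf S_a$, and so does its identity component. ∎

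Taking $N=G$ in Lemmas 5.1 and 5.2, we see that $p\ge1$ or $\mathcal A\neq\varnothing$.

## 6. Construction of the generating set

In this section we prove Theorem 2.3. Until the final proof we keep the assumptions and notation of Section 5. Fix a generating set $S_0$ of $G$, and a transversal $\mathcal T\ni1$ for $G_0$.

We shall add to $S_0$ a large set, most of whose elements expand any given vector. This is a variant of the Schottky-type sets obtained from [1]. Generating sets dominated by such sets were used for genericity problems in [6].

We first make the choices that do not depend on the size of this set. By Lemmas 4.1(ii) and 5.1(ii), there exists $t\in G_0$ that has, on each $W_i$, an eigenvalue $\lambda_i$ which is not a root of unity.

Suppose that $\mathcal A\neq\varnothing$. For $a\in\mathcal A$, compose $\pi_a$ with a non-trivial irreducible rational representation of $\mathbf S_a$ to obtain $\rho_a\colon\mathbf G^\circ\to SL_{d_a}(\Omega)$, where $d_a\ge2$. Let $\mathcal R$ consist of the representations
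$$\rho_a^r\colon g\mapsto\rho_a(rgr^{-1}),\qquad a\in\mathcal A,\quad r\in\mathcal T.$$
Each of them is trivial on $V$. As $G$ normalises $\mathbf M$, each restricts to an irreducible representation of $\mathbf M$, whose image is therefore not unipotent. By Lemma 4.1(ii), there exists $\tau\in M$ such that every $\sigma(\tau)$ with $\sigma\in\mathcal R$ has an eigenvalue that is not a root of unity.

Let $K\subseteq\Omega$ be a finitely generated field containing the entries of all the $\sigma(G_0)$ and the eigenvalues of all the $\sigma(\tau)$. By (T2), we may choose $\mathcal P$ so that each $\sigma(\tau)$ has an eigenvalue of absolute value different from $1$ at some $\nu\in\mathcal P$. Since determinants are equal to $1$, the spectral radii of $\sigma(\tau)$ and $\sigma(\tau^{-1})$ exceed $1$ at this $\nu$, and are at least $1$ at every $\nu$. Hence there exist $\alpha,\beta>0$ such that, for all $\sigma\in\mathcal R$ and both signs,
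$$\prod_{\nu\in\mathcal P}\big(\text{spectral radius of }\sigma(\tau^{\pm1})\text{ at }\nu\big)\ge e^{2\alpha}\qquad\text{and}\qquad H(\sigma(\tau^{\pm1}))\le e^{\beta/2}.\tag{6.1}$$
Put $D=|\mathcal P|\max_a d_a^2$. If $\mathcal A=\varnothing$, put $\alpha=\beta=D=1$ instead.

In either case, let
$$\theta=\frac{\alpha}{2(\alpha+\beta)}\qquad\text{and}\qquad C=|S_0|+2D,$$
and fix a positive integer $q$ such that
$$q^\theta>4CD.\tag{6.2}$$

The next two Lemmas provide the abelian and the non-abelian parts of the new generators.

**Lemma 6.1.** *There exist $\ell\ge1$ and $q$-element subsets $\Phi_i\subseteq V_i$ such that $\Phi=\Phi_1+\dots+\Phi_p$ satisfies*
$$\big|\Phi+t^\ell\cdot\Phi+\dots+t^{(n-1)\ell}\cdot\Phi\big|=q^{pn}\quad\text{for all }n\ge1.$$

*Proof.* By Lemma 5.1(i), it is enough to treat each $V_i$ separately, for all sufficiently large $\ell$. Let $f$ be a non-zero functional on $W_i$ with $f\circ t=\lambda_if$. As $V_i$ spans $W_i$, after rescaling $f$ there exists $v\in V_i$ with $f(v)=1$. Put $\Phi_i=\{t^j\cdot v\mid0\le j<q\}$. It suffices to show that the sums
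$$\sum_{m=0}^{n-1}\lambda_i^{m\ell}\lambda_i^{j_m},\qquad0\le j_0,\dots,j_{n-1}<q,$$
are distinct.

By (T2), the field generated by $\lambda_i$ has an absolute value with $|\lambda_i|\neq1$. The differences $\lambda_i^j-\lambda_i^{j'}$, for distinct $j,j'\in\{0,\dots,q-1\}$, form a finite set of non-zero elements. Consider the difference of the sums given by two distinct tuples. If $\ell$ is large, independently of $n$, then one term has larger absolute value than the sum of all the others: the last non-zero term if $|\lambda_i|>1$, and the first one if $|\lambda_i|<1$. ∎

If $\mathcal A\neq\varnothing$, use Lemma 4.1(i) to choose $x_1,\dots,x_q\in M$ whose images under every $\sigma\in\mathcal R$ are in general position. For a positive integer $\kappa$, put $\gamma_j=x_j^{-1}\tau^\kappa x_j$.

**Lemma 6.2.** *For all sufficiently large $\kappa$, the following hold for every $\sigma\in\mathcal R$ and every non-zero vector $v$ over $K$.*

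(i) *Let $(y_j)$ be one of the four families $(\gamma_j)$, $(\gamma_j^{-1})$, $(\gamma_jt^\ell)$ and $(t^{-\ell}\gamma_j^{-1})$. Then $H(\sigma(y_j)v)\ge e^{\alpha\kappa}H(v)$ for all but at most $D$ values of $j$.*

(ii) *If $y$ belongs to one of these families or to $G_0\cap\mathcal TS_0\mathcal T^{-1}$, then $H(\sigma(y)v)\ge e^{-\beta\kappa}H(v)$.*

*Proof.* Each family has the form $y_j=z_j\tau^{\pm\kappa}x_jz$, where $z$ and the $z_j$ do not depend on $\kappa$. For $\nu\in\mathcal P$, let $f_\nu$ be an eigenfunctional of $\sigma(\tau^{\pm1})$ whose eigenvalue has the largest absolute value at $\nu$. Apply Lemma 4.2 to each $f_\nu$ and the vector $\sigma(z)v$. By (6.1), for all but at most $D$ values of $j$ we get
$$H(\sigma(\tau^{\pm\kappa}x_jz)v)\ge\eta^{|\mathcal P|}e^{2\alpha\kappa}H(\sigma(x_jz)v).$$
Hence $H(\sigma(y_j)v)\ge c\,e^{2\alpha\kappa}H(v)$ for these $j$, where $c>0$ is independent of $\kappa$ and $v$. This gives (i).

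After decreasing $c$, the second inequality in (6.1) gives $H(\sigma(y)v)\ge c\,e^{-\beta\kappa/2}H(v)$ for every $y$ as in (ii). This gives (ii). ∎

Fix such a $\kappa$. If $\mathcal A\neq\varnothing$, let $\Gamma=\{\gamma_1,\dots,\gamma_q\}$ and $Q=q^{p+1}$. Otherwise let $\Gamma=\{1\}$ and $Q=q^p$. In both cases $Q\ge q$. Define
$$\Sigma=\Phi\,\Gamma\,t^\ell\subseteq G_0\qquad\text{and}\qquad S=S_0\cup\Sigma\cup\Sigma^{-1},$$
so that $|\Sigma|\le Q$ and $|S|\le CQ$. The point of the following bound is that $D$ does not depend on $q$.

**Lemma 6.3.** *We have $\omega(G,S)\ge Q/(2D)$. Moreover, $\omega(G/V_i,S)<\omega(G,S)$ for $1\le i\le p$.*

*Proof.* Since $\Gamma$ centralises $V$, we have
$$\Sigma^n=\big(\Phi+t^\ell\cdot\Phi+\dots+t^{(n-1)\ell}\cdot\Phi\big)\,(\Gamma t^\ell)^n.$$
By Lemma 6.1, the first factor consists of $q^{pn}$ elements of $V$. This proves the first assertion if $\mathcal A=\varnothing$.

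Otherwise, fix $\sigma\in\mathcal R$ and a non-zero vector $v$ over $K$, and regard $\varphi(x)=H(\sigma(x)v)$ as a function on $G_0/V$. Let $X\subseteq G_0/V$ be finite, and consider the $q|X|$ pairs $(j,x)$ with $x\in X$. Write $y=\gamma_jx\in\Gamma X$. By Lemma 6.2(i), for each $x$ at most $D$ of the pairs satisfy $\varphi(y)\le\varphi(x)$. Similarly, for each $y$ at most $D$ of them satisfy $\varphi(\gamma_j^{-1}y)<\varphi(y)$. Every pair is of one of these two kinds, so
$$q|X|\le D|X|+D|\Gamma X|\le2D|\Gamma X|.$$
By induction, $(\Gamma t^\ell)^n$ meets at least $(q/(2D))^n$ cosets of $V$. Hence $|\Sigma^n|\ge(Q/(2D))^n$, as required.

Finally, the image of $S$ in $G/V_i$ has at most $|S_0|+2Q/q\le CQ/q$ elements. By (6.2), this gives $\omega(G/V_i,S)\le CQ/q<Q/(2D)$. ∎

**Lemma 6.4.** *Let $a\in\mathcal A$ and let $v_0\in K^{d_a}$ be non-zero. Then typical words over $S$ satisfy (4.2) for $\rho=\rho_a$ and $c=\alpha\kappa/2$.*

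*Proof.* With the notation of (4.1), put $v_i=\rho_a(g_i)^{-1}v_0$. Then
$$v_i=\rho_a(r_is_i^{-1}r_{i-1}^{-1})\,v_{i-1}.$$
If $s_i\in\Sigma^{\pm1}$, then $r_i=r_{i-1}$. In this case $v_i=\sigma(s_i^{-1})v_{i-1}$, where $\sigma=\rho_a^{r_{i-1}}$ belongs to $\mathcal R$ and so is trivial on $\Phi$. Lemma 6.2(ii) therefore gives $H(v_i)\ge e^{-\beta\kappa}H(v_{i-1})$ for every choice of $s_i\in S$.

Call the index $i$ *bad* if $H(v_i)<e^{\alpha\kappa}H(v_{i-1})$. By Lemma 6.2(i), once $s_1,\dots,s_{i-1}$ are given, at most $|S_0|+2Dq^p\le CQ/q$ choices of $s_i$ make $i$ bad. Summing over the possible sets of bad indices, we see that at most
$$(2CQq^{-\theta})^n$$
words of length $n$ have more than $\theta n$ bad indices. By (6.2) and Lemma 6.3, we have $2CQq^{-\theta}<Q/(2D)\le\omega(G,S)$.

Thus a typical word has at most $\theta n$ bad indices, and so it satisfies
$$\log H(v_n)-\log H(v_0)\ge\big(\alpha(1-\theta)-\beta\theta\big)\kappa n=\alpha\kappa n/2,$$
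as required. ∎

*Proof of Theorem 2.3.* Suppose first that $FC(G)$ is trivial. We may assume that $G$ is non-trivial. Let $S\supseteq S_0$ be as above, and let $N$ be a non-trivial normal subgroup of $G$.

If $N\cap\mathbf U\neq\{1\}$, take $A\le N$ and $i$ as in Lemma 5.1(iii). By Lemma 6.3, Theorem 2.5 applies to $V_i$ and $A$. Hence
$$\omega(G/N,S)\le\omega(G/A,S)<\omega(G,S).$$

If $N\cap\mathbf U=\{1\}$, take $a\in\mathcal A$ as in Lemma 5.2. The Zariski closure of $\rho_a(N\cap G_0)$ is then $\rho_a(\mathbf G^\circ)$, which is connected and acts irreducibly. By Lemma 6.4 and Proposition 4.3, we again have $\omega(G/N,S)<\omega(G,S)$. This proves the Theorem when $FC(G)$ is trivial.

In general, let $Z=Z_\infty(G)$. By Lemma 2.2(iii), the case just proved applies to $G/Z$, and gives a generating set $\bar S$ containing the image of $S_0$. Choose a generating set $S\supseteq S_0$ of $G$ whose image is $\bar S$. For any $N\trianglelefteq G$, applying Lemma 2.2(i) along the images of the upper FC-series gives
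$$\omega(G,S)=\omega(G/Z,S)\qquad\text{and}\qquad\omega(G/N,S)=\omega(G/NZ,S).$$
By the choice of $\bar S$, these two numbers are equal if and only if $NZ=Z$, that is, if and only if $N\le Z$. ∎
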